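\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Setting}[theorem]{Setting}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Orbits and closure relations on real double flag varieties]
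{Orbits and closure relations on real double flag varieties for parabolic subgroups with abelian unipotent radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected simple real Lie group, $P_G$ a parabolic subgroup with abelian unipotent radical, and $H$ a Levi subgroup of a second such parabolic subgroup. We classify the $H$-orbits on $H/P_H\times G/P_G$ for every parabolic subgroup $P_H$ of $H$, and we determine all their closure relations. For minimal $P_H$, an orbit is a \emph{box} inscribed in a weight polytope of the restricted root system, together with some signs. The closure order is inclusion of boxes modulo a cone, subject to an explicit condition on the signs.

For $\U(n,n)$ and $\Sp_{2n}(\R)$, Nishiyama and Tauchi classified the orbits by decorated clans and proposed a list of generators of the closure order. We show that all Hermitian groups of tube type and real rank $n$ give the same poset. Their list generates it if and only if $n\le3$, and one further move completes it for every $n$.
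\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a symmetric subgroup of a reductive group $G$, and let $P_H\subset H$ and $P_G\subset G$ be parabolic subgroups. The product $\mathfrak X=H/P_H\times G/P_G$ is a \emph{double flag variety} in the sense of \cite{NO}. Its $H$-orbits correspond to the $P_H$-orbits on $G/P_G$, and the correspondence preserves closure relations. All closures below are taken in the manifold topology.

Nishiyama and Tauchi \cite{NT} classified the orbits when $G$ is $\U(n,n)$ or $\Sp_{2n}(\R)$, $P_G$ is the Siegel parabolic subgroup, $H$ is its Levi subgroup, and $P_H$ is minimal. They left two questions open. One is to describe the orbits by restricted roots \cite[end of \S5]{NT}. The other is to determine the closure order, for which they gave sufficient conditions \cite[\S1.5]{NT}. We answer both questions in the following generality.

\begin{Setting}\label{setting}
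Let $G$ be a connected simple real Lie group contained in its complexification; complex groups are allowed. Fix a maximal split abelian subspace $\fa\subset\g$. Let $\Sigma$ be the restricted root system, $W$ its Weyl group, and $Z=Z_G(\fa)$. We identify $\fa$ with $\fa^*$ by the invariant inner product for which long roots have squared length $2$. For $\xi\in\fa$, let $Q_\xi=Z_G(\xi)N_\xi$ be the parabolic subgroup whose nilradical is $\bigoplus_{(\alpha,\xi)>0}\g_\alpha$.

Take nonzero $\lambda,\mu\in\fa$ such that $(\alpha,\lambda),(\alpha,\mu)\in\{0,\pm1\}$ for all $\alpha\in\Sigma$, and put
\[
P_G=Q_\lambda,\qquad X=G/P_G,\qquad H=Z_G(\mu),\qquad \Sigma_k=\{\alpha\in\Sigma\mid(\alpha,\mu)=k\}.
\]
Choose a positive system $\Sigma_0^+\subset\Sigma_0$ with base $\Delta_0$. It defines a minimal parabolic subgroup $B_H=ZN_H$ of $H$, and standard parabolic subgroups $P_\Theta\supset B_H$ of $H$ for $\Theta\subset\Delta_0$.
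\end{Setting}

Every proper parabolic subgroup with abelian unipotent radical is conjugate to such a $Q_\lambda$, so $X$ is an arbitrary irreducible symmetric $R$-space. The elements $\lambda$ and $\mu$ need not be conjugate. Since the center acts trivially on $X$, only $\g$ matters, and $\U(n,n)$ is covered as well. The system $\Sigma$ is reduced, of type $A$, $B$, $C$, $D$, $E_6$ or $E_7$. We count $A_1$ and $B_2$ as $C_1$ and $C_2$.

\subsection{Classification of orbits by restricted roots}

For $\nu=w\lambda\in W\lambda$, write $p_\nu=wP_G\in X$.

\begin{definition}
A \emph{box} is a pair $(\nu,S)$, where $\nu\in W\lambda$ and $S$ is a set of mutually orthogonal roots $\beta\in\Sigma_1$ with $(\beta,\nu)=-1$. We identify it with the polytope
\[
\Box=\nu+\sum_{\beta\in S}[0,1]\,\beta^\vee\subset\fa,
\]
whose vertices lie in $W\lambda$. For $Y=\sum_{\beta\in S}Y_\beta$ with $0\ne Y_\beta\in\g_\beta$, put $x(\nu,Y)=\exp(Y)p_\nu$.

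Let $S^1=\{\beta\in S\mid\dim\g_\beta=1\}$. Let $E(S)$ be the quotient of $\{\pm1\}^{S^1}$ by the subgroup generated by the vectors $\bigl((-1)^{(\beta,\delta^\vee)}\bigr)_{\beta\in S^1}$, $\delta\in\Sigma$. Once the one-dimensional root spaces are oriented, the signs of the $Y_\beta$ define a class $[Y]\in E(S)$.
\end{definition}

\begin{theorem}\label{thm:classification}
The assignment $B_H\,x(\nu,Y)\mapsto(\nu,S,[Y])$ is a well-defined bijection
\[
H\backslash(H/B_H\times X)\simeq B_H\backslash X\xrightarrow{\ \sim\ }\coprod_{(\nu,S)}E(S).
\]
A $B_H$-orbit with box $(\nu,S)$ has dimension $\sum_{\alpha\in M}\dim\g_\alpha$, where
\[
M=\bigl\{\alpha\in\Sigma\bigm|(\alpha,\nu)=-1,\ \ \alpha\in\Sigma_0^+\cup S\cup(S+\Sigma_0^+)\bigr\}.
\]
\end{theorem}

\subsection{Graphs and signs}\label{sec:cases}

There are three cases. The lists of Lie algebras come from the tables of restricted roots \cite[Appendix C]{Kn}.

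\begin{itemize}
\item[(T)] $\Sigma$ is of type $C_n$ and the long roots have multiplicity one. These are the Hermitian algebras of tube type: $\mathfrak{sp}_{2n}(\R)$, $\mathfrak{su}(n,n)$, $\mathfrak{so}^*(4n)$, $\mathfrak{so}(2,m)$ and $\mathfrak e_{7(-25)}$.
\item[(D)] $\Sigma$ is not of type $C$, the long roots have multiplicity one, and $\pm\mu\in W\lambda$. Then $\g$ is $\mathfrak{sl}_{2k}(\R)$, $\mathfrak{so}(p,q)$ or $\mathfrak e_{7(7)}$.
\item[(N)] All other cases, including all complex groups.
\end{itemize}

In Case (N), each box carries exactly one orbit. In Case (D), there is an $H$-invariant function $\sgn\colon X\to\{0,\pm1\}$, the sign of a determinant, and an orbit is determined by its box and by $\sgn$. See Lemma \ref{lem:signs}.

In type $C_n$ we use the coordinates
\[
\lambda=\mu=\ee_1+\dots+\ee_n,\quad \Sigma_1=\{\ee_i+\ee_j\mid i\le j\},\quad \Delta_0=\{\alpha_k=\ee_k-\ee_{k+1}\},
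\]
so that $W\lambda=\{\pm1\}^n$. We identify $\Delta_0$ with $\{1,\dots,n-1\}$.

A \emph{decorated $n$-clan} \cite{NT} is a graph on $\{1,\dots,n\}$ in which each vertex either lies on exactly one arc or carries one of the letters $+,-,c,d$. We write it as a word in which the two ends of an arc are equal numbers. In Case (T), the orbit of $x(\nu,Y)$ corresponds to the following clan:
\begin{itemize}
\item the vertex $i$ carries $d$ if $\nu_i=1$;
\item the vertices $i\ne j$ are joined if $\ee_i+\ee_j\in S$;
\item the vertex $i$ carries the sign of $Y_{2\ee_i}$ if $2\ee_i\in S$;
\item all remaining vertices carry $c$.
\end{itemize}
This is a bijection from $B_H\backslash X$ to the set $\Gamma(n)$ of decorated $n$-clans (Lemma \ref{lem:clans}). For $\U(n,n)$ and $\Sp_{2n}(\R)$ it is the bijection of \cite{NT}. For $\gamma\in\Gamma(n)$ and $0\le i\le j\le n$, put
\begin{align*}
r_{ij}(\gamma)&=\#\{k\le i\mid\gamma(k)=d\}+\#\{k>j\mid\gamma(k)=c\}+\#\{\text{arcs }(k,l)\mid k\le i,\ l>j\},\\
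\sigma_i(\gamma)&=\#\{k\le i\mid\gamma(k)=+\}-\#\{k\le i\mid\gamma(k)=-\}.
\end{align*}

\subsection{Closure relation}

Let $C_\Theta\subset\fa$ be the convex cone spanned by $\Delta_0\cup(-\Theta)$, and put $C=C_\emptyset$. Our main result is the following.

\begin{theorem}\label{thm:closure}
Let $\Theta\subset\Delta_0$, and let $\cO,\cO'$ be $B_H$-orbits on $X$ with boxes $\Box,\Box'$. Then $P_\Theta\cO'\subset\overline{P_\Theta\cO}$ if and only if the following conditions hold.
\begin{enumerate}
\item[\upshape(a)] $\Box'\subset\Box+C_\Theta$.
\item[\upshape(b)] In Case {\upshape(N)}, there is no further condition.

In Case {\upshape(D)}, $\sgn(\cO)\sgn(\cO')\ne-1$.

In Case {\upshape(T)}, let $\gamma,\gamma'$ be the clans of $\cO,\cO'$, and put
\[
e_i=\sigma_i(\gamma)-\sigma_i(\gamma'),\qquad g_i=r_{ii}(\gamma')-r_{ii}(\gamma).
\]
Then $|e_i-e_j|\le g_i+g_j$ for all $i,j\in\{0,\dots,n\}\setminus\Theta$.
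\end{enumerate}
In Case {\upshape(T)}, condition {\upshape(a)} says that $r_{ij}(\gamma')\ge r_{ij}(\gamma)$ for all $i\le j$ in $\{0,\dots,n\}\setminus\Theta$.
\end{theorem}

In particular, $P_\Theta\cO=P_\Theta\cO'$ if and only if the conditions hold in both directions. So the theorem also classifies the $H$-orbits on $H/P_H\times G/P_G$ for every $P_H$. In Case (T), the poset depends only on $n$ and $\Theta$. For example, the $76$ orbits of $B_H$ for $E_{7(-25)}$ are ordered exactly as those for $\Sp_6(\R)$.

\begin{corollary}\label{cor:schubert}
In Case {\upshape(N)}, the closure of a $B_H$-orbit $\cO$ is the intersection of the Schubert varieties $\overline{B\cO}$, where $B$ runs over the minimal parabolic subgroups of $G$ containing $B_H$.
\end{corollary}

\subsection{Generators of the closure relation}

Consider the following moves on $\Gamma(n)$. The displayed vertices need not be adjacent, $\epsilon$ is a sign, and $\star$ is any letter or an end of an arc.
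\[
\begin{array}{rlrl}
\text{(i)}&\epsilon\to c,\quad \epsilon\to d
&\text{(v)}&c11\to{\pm}{\mp}c,\quad 11d\to d{\pm}{\mp}\\
\text{(ii)}&c{\star}\to{\star}c,\quad {\star}d\to d{\star}
&\text{(vi)}&\epsilon11\to1\epsilon1,\quad 11\epsilon\to1\epsilon1\\
\text{(iii)}&{\pm}{\mp}\to11
&\text{(vii)}&1122\to1212,\quad 1212\to1221\\
\text{(iv)}&11\to\epsilon c,\quad 11\to d\epsilon
&\text{(viii)}&1122\to1{\pm}{\mp}1
\end{array}
\]
Moves (i)--(vii) are the degenerations listed in \cite[\S1.5]{NT}. On the basis of the examples with $n\le3$, it is suggested there that they generate all closure relations.

\begin{theorem}\label{thm:moves}
In Case {\upshape(T)}, $\cO_{\gamma'}\subset\overline{\cO_\gamma}$ if and only if $\gamma'$ is obtained from $\gamma$ by a sequence of moves {\upshape(i)--(viii)}. Moves {\upshape(i)--(vii)} generate the closure order if and only if $n\le3$.
\end{theorem}

\subsection{Earlier works}

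For complex $G$, the parametrization in Theorem \ref{thm:classification} is essentially a combination of the Bruhat decomposition with Panyushev's classification of Borel orbits on abelian ideals \cite{Pa}. Our elimination procedure is a version of his. The closure order on complex abelian nilradicals was determined by Gandini and Maffei \cite{GM} in terms of involutions; this corresponds to comparing orbits with the same $\nu$.

Over $\C$, Fresse and Nishiyama classified the orbits in types AIII and CI \cite{FN21} and found the closure order in type AIII \cite{FN23}. Related results are \cite{BC} on degenerations of symplectic and orthogonal quiver representations, \cite{AP} on products of two cominuscule flag varieties, and \cite{FN26} on finiteness of the number of orbits. Descriptions of orbits as intersections of Schubert cells, in the spirit of Corollary \ref{cor:schubert}, were obtained for general linear groups by Colarusso and Evens \cite{CE} and by Massicot \cite{Ma}.

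On clans without $c$ and $d$ and with fixed $\sigma_n$, our order is the reverse of the one determined by Wyser \cite{Wy}, as Matsuki duality predicts. Move (viii) occurs in his work. We deduce Theorem \ref{thm:moves} from Theorem \ref{thm:closure} and his combinatorial theorem. The proof of Theorem \ref{thm:closure} does not use any of these results. It adapts the induction on rank one parabolic subgroups of Richardson and Springer \cite{RS}, and it uses moment polytopes as in \cite{GS}.

\subsection{Brief summary of sections}

Section \ref{sec:prelim} collects facts on roots and limits. Theorem \ref{thm:classification} is proved in Section \ref{sec:gauss}, and the signs are made explicit in Section \ref{sec:signs}. Section \ref{sec:rankone} describes the action of rank one parabolic subgroups. Theorem \ref{thm:closure} is proved in Section \ref{sec:closure}, and Theorem \ref{thm:moves} in Section \ref{sec:moves}.

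\section{Preliminary}\label{sec:prelim}

\subsection{Restricted roots}

We have $\beta^\vee=\beta$ for long roots and $\beta^\vee=2\beta$ for short roots. In type $C_n$, $(\ee_i,\ee_i)=1/2$. In type $B_n$ we take $\lambda=\mu=\ee_1$, with $(\ee_i,\ee_i)=1$ and $\Delta_0=\{\ee_2-\ee_3,\dots,\ee_{n-1}-\ee_n,\ee_n\}$.

Every nonzero $Y\in\g_\beta$ lies in an $\mathfrak{sl}_2$-triple $(Y,\beta^\vee,Y^-)$ with $Y^-\in\g_{-\beta}$. The image $z_\beta\in Z$ of $-1\in\SL_2(\R)$ acts on $\g_\alpha$ by $(-1)^{(\alpha,\beta^\vee)}$. The group $Z$ is generated by its identity component $Z^0$ and the $z_\beta$ \cite[Theorems 7.53 and 7.55]{Kn}. We write $\g_0=\fz$ for the Lie algebra of $Z$, and $A=\exp\fa$.

\begin{lemma}\label{lem:roots}
Let $\beta,\beta'\in\Sigma_1$.
\begin{enumerate}
\item $[\g_\beta,\g_{\beta'}]=0$ and $(\beta,\beta')\ge0$. If $(\beta,\beta')=0$, then $\beta-\beta'$ is not a root.
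\item If $(\beta,\beta')>0$ and $0\ne Y\in\g_\beta$, then $[\g_{\beta'-\beta},Y]=\g_{\beta'}$.
\item If $(\beta,\beta')=0$ and $\alpha\in\Sigma_0$, then at most one of $\beta+\alpha$, $\beta'+\alpha$ is a root.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\beta+\beta'$ is not a root, and (2) follows from $\mathfrak{sl}_2$-theory. Suppose that both sums in (3) are roots. Then $(\alpha,\beta)=(\alpha+\beta',\beta)\ge0$, so the $\alpha$-string through $\beta$ also contains $\beta-\alpha$. Likewise $\beta'-\alpha$ is a root. Now (1) gives the contradiction
\[
0\le(\beta-\alpha,\beta'+\alpha)+(\beta'-\alpha,\beta+\alpha)=-2(\alpha,\alpha).\qedhere
\]
\end{proof}

Let $D_\Theta$ be the cone dual to $C_\Theta$, and let $D^\circ$ be the interior of $D=D_\emptyset$. The cone $D$ is the union of the closed Weyl chambers whose positive systems contain $\Sigma_0^+$. Let $\Omega$ be the set of fundamental coweights of all these chambers.

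\begin{lemma}\label{lem:thin}
We have $(\omega,\alpha)\in\{0,1\}$ for all $\omega\in\Omega$ and $\alpha\in\Delta_0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the base of one of these chambers. Call a node $\delta\in\Delta$ marked if $(\delta,\mu)\ne0$. Consider a path in the Dynkin diagram that joins two marked nodes through unmarked ones. The sum of its nodes is a root. So the two ends take opposite values on $\mu$, and the sum lies in $\Sigma_0^+$. Since supports of roots are connected, it is not a sum of two elements of $\Sigma_0^+$. Hence it belongs to $\Delta_0$.

If there are $k$ marked nodes, there are at least $k-1$ such paths. Together with the unmarked nodes they give at least $\#\Delta-1$ elements of $\Delta_0$, hence all of them. Thus each $\alpha\in\Delta_0$ is a sum of distinct elements of $\Delta$.
\end{proof}

\subsection{Limits}\label{sec:limits}

Let $L$ be the submodule of $\bigwedge\g$ generated by the top exterior power of the Lie algebra of $N_\lambda$. Then $X\subset\mathbb P(L)$. For some $k>0$, the point $p_\nu$ is the weight space of weight $k\nu$, and all weights of $L$ lie in the convex hull of $kW\lambda$.

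Let $x=[v]\in X$ and $\xi\in\fa$. Define $k\,m_\xi(x)$ to be the least eigenvalue of $\xi$ that occurs in $v$. The corresponding component of $v$ spans the line
\[
\pi_\xi(x)=\lim_{t\to\infty}\exp(-t\xi)x.
\]
The following properties are immediate.
\begin{itemize}
\item $m_\xi(x)$ is continuous in $\xi$. As a function of $x$, it is $Q_\xi$-invariant and upper semicontinuous.
\item $\pi_\xi$ is $N_\xi$-invariant, $Z$-equivariant, and continuous on each level set of $m_\xi$.
\item $\pi_{-\nu}(x)=p_\nu$ whenever the coordinate $v_{k\nu}$ is nonzero.
\end{itemize}
Note that $P_\Theta\subset Q_\xi$ for $\xi\in D_\Theta$, and $N_H\subset N_\xi$ for $\xi\in D^\circ$. Finally, $Y\mapsto\exp(Y)p_\nu$ is an open embedding of $\bigoplus_{(\alpha,\nu)=-1}\g_\alpha$ into $X$.

\section{Gaussian elimination}\label{sec:gauss}

Let $x=x(\nu,Y)$ have box $\Box=(\nu,S)$. The copies of $\SL_2(\R)$ attached to the $Y_\beta$ commute by Lemma \ref{lem:roots}, and their lower triangular subgroups fix $p_\nu$. So they define a map $\mathbb P^1(\R)^S\to X$ that sends $(1,\dots,1)$ to $x$. The element $\exp(-t\xi)$ multiplies the $\beta$-th coordinate by $e^{-t(\beta,\xi)}$. Hence
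\begin{equation}\label{eq:limit}
\pi_\xi(x)=\exp\Bigl(\sum_{(\beta,\xi)=0}Y_\beta\Bigr)p_u,\qquad u=\nu+\sum_{(\beta,\xi)<0}\beta^\vee,
\end{equation}
where both sums run over $\beta\in S$. First for regular $\xi$, and then for all $\xi$ by continuity, we obtain
\begin{equation}\label{eq:support}
m_\xi(x)=\min_{\eta\in\Box}(\xi,\eta)=(\xi,\nu)+\sum_{\beta\in S}\min\{0,(\xi,\beta^\vee)\}.
\end{equation}

\begin{proposition}\label{prop:normal}
Each $N_H$-orbit on $X$ contains exactly one point $x(\nu,Y)$.
\end{proposition}

\begin{proof}
\emph{Existence.} The group $B_HN_\mu$ is a minimal parabolic subgroup of $G$, and $N_\mu$ is abelian. By the Bruhat decomposition, each $N_H$-orbit contains a point $\exp(Y)p_\nu$ with $Y\in V_\nu$, where $V_\nu$ is the sum of the $\g_\beta$ with $\beta\in\Sigma_1$ and $(\beta,\nu)=-1$. The group $N_H\cap Z_G(\nu)$ fixes $p_\nu$ and acts linearly on $V_\nu$.

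Order the roots by the values of a generic $\xi\in D^\circ$. Within its orbit under this group, choose $Y$ so that the indicator vector of its support is lexicographically least. Suppose that the support is not orthogonal. Let $\beta$ be its least element that is not orthogonal to some other element $\kappa$. Then $\kappa>\beta$, so $\kappa-\beta\in\Sigma_0^+$, and this root is orthogonal to $\nu$. Put
\[
T=(\kappa,\beta^\vee)^{-1}[Y_\beta^-,Y_\kappa]\in\g_{\kappa-\beta}.
\]
Then $[T,Y_\beta]=-Y_\kappa$. A root $\beta'<\beta$ of the support is orthogonal to $\beta$ and $\kappa$, so $[T,Y_{\beta'}]=0$ by Lemma \ref{lem:roots}(1). Thus $\Ad(\exp T)$ removes $Y_\kappa$ and leaves all lower components unchanged. This contradicts the choice of $Y$.

\emph{Uniqueness.} For $\xi\in D^\circ$, the point $\pi_\xi(x)$ depends only on $N_Hx$. Choosing $\xi$ positive on $\Sigma_1$, we recover $\nu$ from \eqref{eq:limit}. Let $\beta\in\Sigma_1$. Since $D^\circ+\R\mu=D^\circ$, there is a $\xi\in D^\circ$ orthogonal to $\beta$ and to no other root of $\Sigma_1$. For this $\xi$, the point $\pi_\xi(x)$ is fixed by $A$ if and only if $\beta\notin S$. This recovers $S$. Then \eqref{eq:limit} recovers each $Y_\beta$.
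\end{proof}

Transport $T_xX$ by $\exp(-Y)$ to $T_{p_\nu}X=\bigoplus_{(\alpha,\nu)=-1}\g_\alpha$. For a subspace $\mathfrak s\subset\mathfrak h$, let $\mathfrak s\cdot x$ denote its image there under the infinitesimal action.

\begin{lemma}\label{lem:tangent}
We have $\fz\cdot x=\bigoplus_{\beta\in S}\g_\beta$. For $\alpha\in\Sigma_0$,
\[
\g_\alpha\cdot x=
\begin{cases}
\g_\alpha&\text{if }(\alpha,\nu)=-1,\\
\g_{\alpha+\beta}&\text{if }(\alpha,\nu)=0\text{ and }\alpha+\beta\in\Sigma\text{ for some }\beta\in S,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
For $T\in\mathfrak h$ we have $\Ad(\exp(-Y))T=T+[T,Y]$, and we need its component of $\nu$-degree $-1$. In the second case, $\beta$ is unique by Lemma \ref{lem:roots}(3), and $[\g_\alpha,Y_\beta]=\g_{\alpha+\beta}$ by Lemma \ref{lem:roots}(1),(2). The other cases are clear. For $T'\in\g_\beta$, the element $[Y^-_\beta,T']\in\fz$ sends $Y_\beta$ to $-2T'$ and kills the other components of $Y$. This gives the formula for $\fz\cdot x$.
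\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
For $z\in Z$ we have $z\,x(\nu,Y)=x(\nu,\Ad(z)Y)$. By Proposition \ref{prop:normal}, the $B_H$-orbits with box $(\nu,S)$ therefore correspond to the $Z$-orbits on $\prod_{\beta\in S}(\g_\beta\setminus\{0\})$. By Lemma \ref{lem:tangent}, the $Z^0$-orbits on this product are open. So they are its connected components, which are indexed by $\{\pm1\}^{S^1}$. Dividing by the elements $z_\delta$ gives $E(S)$. The dimension formula follows from Lemma \ref{lem:tangent}.
\end{proof}

From now on, ``orbit'' means a $B_H$-orbit on $X$ unless another group is named. For an orbit $\cO$ with box $\Box$, formula \eqref{eq:support} gives
\begin{equation}\label{eq:poly}
\Box+C_\Theta=\{\eta\in\fa\mid(\xi,\eta)\ge m_\xi(\cO)\text{ for all }\xi\in D_\Theta\}.
\end{equation}
Thus $\Box+C_\Theta$ depends only on $P_\Theta\cO$. By semicontinuity, \emph{condition {\upshape(a)} of Theorem \ref{thm:closure} is necessary}. The polyhedron $\Box+C$ determines $\Box$, because the function \eqref{eq:support} on $D^\circ$ fails to be linear exactly along the hyperplanes $\beta^\perp$, $\beta\in S$. Finally, by \eqref{eq:limit}, $\overline\cO$ contains an orbit for each face of $\Box$, with the signs inherited from $\cO$.

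\section{Combinatorial descriptions of the signs}\label{sec:signs}

In Case (D), either $\g$ is split and simply laced, or $\g=\mathfrak{so}(p,q)$ and $\Sigma$ is of type $B$. Let $L'$ be the minuscule representation of highest weight $\mu$, or the vector representation, respectively. After replacing $G$ by a covering group, we have $X\subset\mathbb P(L')$. The weight spaces of weights $\pm\mu$ are lines. Since $L'$ is self-dual, $H$ acts on them by mutually inverse characters. Choose coordinates $v_{\pm\mu}$ on these lines, and define $\sgn[v]$ to be the sign of $v_\mu v_{-\mu}$. This function is $H$-invariant, and the sets $\{\sgn=\pm1\}$ are open. Hence \emph{condition {\upshape(b)} is necessary in Case {\upshape(D)}}.

\begin{lemma}\label{lem:signs}
Outside Case {\upshape(T)}, each box carries one orbit, with the following exception. In Case {\upshape(D)}, suppose that $\nu=-\mu$, that $S$ consists of long roots, and that $\sum_{\beta\in S}\beta=2\mu$. Then the box carries two orbits, on which $\sgn$ takes the values $1$ and $-1$. Such a box is not a proper face of another box.
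\end{lemma}

\begin{proof}
The nontrivial characters of $E(S)$ correspond to the nonempty subsets $R\subset S^1$ such that $\sum_{\beta\in R}(\beta,\delta^\vee)$ is even for all $\delta\in\Sigma$.

In type $C$, outside Case (T), $R$ would consist of short roots with disjoint supports, and a long $\delta$ gives an odd sum. In type $B_n$ with $n\ge3$, a single root gives an odd sum for a suitable long $\delta$. The only remaining possibility is $R=S=\{\ee_1\pm\ee_i\}$, and then $\nu=-\ee_1$.

Let $\Sigma$ be simply laced, and put $\eta=\frac12\sum_{\beta\in R}\beta$ and $\zeta=\mu-\eta$. Both take integer values on $\Sigma$, and $\zeta\pm\eta\in W\mu$. So $|(\delta,\zeta)|+|(\delta,\eta)|\le1$ for each root $\delta$, and each root vanishes on $\zeta$ or on $\eta$. Since $\Sigma$ is irreducible, the roots that do not vanish on $\eta$ span $\fa$. Hence $\zeta=0$, that is, $\eta=\mu$. The same argument with $\zeta=\nu+\eta$ gives $\nu=-\mu$. No root of $\Sigma_1$ is orthogonal to $\mu$, so $R=S$.

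Thus $E(S)$ is trivial except for the boxes in the statement, where it has order two. For these boxes, $v=\exp(\sum t_\beta Y_\beta)v_0$, with $v_0$ of weight $-\mu$, has $v_\mu v_{-\mu}$ equal to a nonzero constant times $\prod t_\beta$. So $\sgn$ separates the two orbits. The last assertion holds because no root of $\Sigma_1$ is orthogonal to all of $S$.
\end{proof}

\begin{lemma}\label{lem:clans}
In Case {\upshape(T)}, one can choose basis vectors $E_i\in\g_{2\ee_i}$ so that the normalizer of $\fa$ in $H$ permutes the rays $\R_{>0}E_i$. With these orientations, the rule of \S\ref{sec:cases} is a bijection $B_H\backslash X\simeq\Gamma(n)$. Condition {\upshape(a)} is equivalent to $r_{ij}(\gamma')\ge r_{ij}(\gamma)$ for all $i\le j$ outside $\Theta$.
\end{lemma}

\begin{proof}
All numbers $(2\ee_i,\delta^\vee)$ are even, so $Z$ preserves each ray in $\g_{2\ee_i}$. The stabilizer of $2\ee_i$ in the normalizer is generated by $Z$ and by representatives of reflections in roots $\ee_j-\ee_k$ with $j,k\ne i$. These representatives can be chosen to centralize $\g_{2\ee_i}$. This proves the first assertion. The element $z_{2\ee_i}$ changes the sign of the arc through $i$ and no other sign. So $E(S)$ records exactly the signs on the long roots of $S$, which gives the bijection.

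The elements of $\Omega$ are positive multiples of the vectors
\[
\omega_{ij}=\ee_1+\dots+\ee_i-\ee_{j+1}-\dots-\ee_n\qquad(0\le i\le j\le n),
\]
and $\omega_{ij}\in D_\Theta$ if and only if $i,j\notin\Theta$. By \eqref{eq:support}, $m_{\omega_{ij}}(\cO_\gamma)=r_{ij}(\gamma)-\frac12(i+n-j)$. The function $\xi\mapsto m_\xi(\cO_\gamma)$ is linear on each chamber in $D$, so the last assertion follows from \eqref{eq:poly}.
\end{proof}

Call a vertex an \emph{opener} if it carries $d$ or is the left end of an arc, and a \emph{closer} if it carries $c$ or is the right end of an arc. Write $r_i=r_{ii}$. The increment of $(r_i,\sigma_i)$ from $i-1$ to $i$ is
\begin{equation}\label{eq:steps}
(1,0)\text{ at an opener},\qquad(-1,0)\text{ at a closer},\qquad(0,\pm1)\text{ at a sign }\pm.
\end{equation}

\section{Parabolic subgroups of rank one}\label{sec:rankone}

Fix $\alpha\in\Delta_0$. Write $P_\alpha=P_{\{\alpha\}}=B_HG_\alpha$, where $G_\alpha$ is generated by $\exp\g_{\pm\alpha}$, and let $\dot s_\alpha\in G_\alpha$ represent the reflection $s_\alpha$. The space $B_H\backslash P_\alpha$ is a sphere of positive dimension.

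We call $S$ \emph{$\alpha$-special} if there is a root $\kappa$ with $\kappa,\kappa\pm\alpha\in\Sigma_1$ such that $S=S_0\sqcup\{\kappa\}$ or $S=S_0\sqcup\{\kappa+\alpha,\kappa-\alpha\}$. In that case $\alpha$ and $\kappa$ are short and orthogonal, and $\kappa\pm\alpha$ are long.

\begin{proposition}\label{prop:rankone}
Let $x=x(\nu,Y)$ have box $(\nu,S)$.
\begin{enumerate}
\item If $S$ is not $\alpha$-special, then $P_\alpha x=B_Hx\cup B_H\dot s_\alpha x$, and one of these orbits is open and dense in $P_\alpha x$.
\item If $S$ is $\alpha$-special, then every orbit in $P_\alpha x$ has box $(\nu,S_0\sqcup\{\kappa\pm\alpha\})$ or $(\nu,S_0\sqcup\{\kappa\})$. Those of the first kind are open in $P_\alpha x$. There is at most one of the second kind, and it is not open.
\end{enumerate}
In both cases, at most one orbit in $P_\alpha x$ is not open. If it exists, it lies in the closure of every orbit in $P_\alpha x$.
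\end{proposition}

\begin{proof}
The orbits in $P_\alpha x$ correspond, with their closure relations, to the orbits of the stabilizer $(P_\alpha)_x$ on $B_H\backslash P_\alpha$. Since this sphere is connected, the last two sentences follow from (1) and (2).

(1) Let $\mathfrak u$ be the nilradical of $\mathfrak p_\alpha$. It acts trivially on the sphere. Suppose that $\g_{\pm\alpha}\cdot x\subset\mathfrak u\cdot x$ for one choice of sign. Then the stabilizer acts on the sphere through a group containing $\exp\g_{\pm\alpha}$. The latter group fixes one of the points $B_H$ and $B_H\dot s_\alpha$ and is transitive on its complement. This gives (1).

Suppose that neither inclusion holds. By Lemma \ref{lem:tangent}, $(\alpha,\nu)=0$, and there are $\beta,\beta'\in S$ such that $\beta-\alpha$ and $\beta'+\alpha$ are roots. If $\beta=\beta'$, then $S$ is special. Let $\beta\ne\beta'$. Then $(\alpha,\beta)=(\alpha+\beta',\beta)\ge0$. Equality would make $\beta+\alpha$ a root, contrary to Lemma \ref{lem:roots}(3). Hence $\alpha'=\alpha+\beta'-\beta$ is a root or zero. It is nonzero because $\beta-\beta'$ is not a root. By Lemma \ref{lem:tangent},
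\[
\g_{\alpha'}\cdot x=\g_{\alpha+\beta'}=\g_\alpha\cdot x,\qquad\g_{-\alpha'}\cdot x=\g_{\beta-\alpha}=\g_{-\alpha}\cdot x.
\]
So neither of $\pm\alpha'$ is a root of $\mathfrak u$, and $\alpha'=-\alpha$. Thus $S$ is special, with $\kappa=\beta-\alpha$.

(2) We have $(\kappa,\nu)=-1$ and $(\kappa\pm\alpha,\nu)\ge-1$, so $(\alpha,\nu)=0$. By Lemma \ref{lem:roots}, $S_0$ is orthogonal to $\kappa$ and $\kappa\pm\alpha$, and $G_\alpha$ fixes the $Y_\beta$ with $\beta\in S_0$. The group $G_\alpha$ also fixes $p_\nu$ and preserves $\g_{\kappa-\alpha}\oplus\g_\kappa\oplus\g_{\kappa+\alpha}$. By the elimination in Proposition \ref{prop:normal}, every orbit in $P_\alpha x$ has a box $(\nu,S_0\sqcup S')$ with $S'\subset\{\kappa,\kappa\pm\alpha\}$, and has the same $Y_\beta$ for $\beta\in S_0$. The function $m_{-\mu}$ is $H$-invariant, so \eqref{eq:support} gives $\sum_{\beta\in S'}(\mu,\beta^\vee)=2$. Hence $S'=\{\kappa\pm\alpha\}$ or $S'=\{\kappa\}$.

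Now apply Lemma \ref{lem:tangent} at a point of such an orbit. In the first case, $\g_{-\alpha}$ and $\g_\alpha$ have the same image $\g_\kappa$, so the orbit is open. In the second case, the image $\g_{\kappa-\alpha}$ of $\g_{-\alpha}$ is not tangent to the orbit, so the orbit is not open. Moreover $z_{\kappa+\alpha}$ acts by $-1$ on $\g_\kappa$ and fixes the $Y_\beta$ with $\beta\in S_0$. So there is at most one orbit of the second kind.
\end{proof}

\begin{corollary}\label{cor:recursion}
Suppose that $\cO'$ is not open in $P_\alpha\cO'$, and let $\cO''\subset P_\alpha\cO'$ be any orbit. Then $\cO'\subset\overline\cO$ if and only if $\cO''\subset\overline{\cO^*}$ for some orbit $\cO^*\subset P_\alpha\cO$.
\end{corollary}

\begin{proof}
Since $P_\alpha/B_H$ is compact, $\overline{P_\alpha\cO}=P_\alpha\overline\cO$. So the second condition says that $\overline\cO$ meets $P_\alpha\cO'$. By Proposition \ref{prop:rankone}, this happens if and only if $\overline\cO\supset\cO'$.
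\end{proof}

For an orbit $\cO$ with box $\Box$, put $F(\cO)=\{u\in W\lambda\mid p_u\in\overline\cO\}$. This set contains the vertices of $\Box$, and it is contained in $\Box+C$.

\begin{lemma}\label{lem:stable}
If $\cO$ is open in $P_\alpha\cO$, then $F(\cO)$ is stable under $s_\alpha$.
\end{lemma}

\begin{proof}
By \S\ref{sec:limits}, $u\in F(\cO)$ if and only if the coordinate $v_{ku}$ does not vanish identically on $\cO$. Fix $x\in\cO$. The set $\{g\in P_\alpha\mid gx\in\cO\}$ is open. It contains $Z$, so it meets every component of $P_\alpha$. By analyticity, a coordinate that vanishes on $\cO$ vanishes on $P_\alpha\cO$, and the latter set is stable under $\dot s_\alpha$.
\end{proof}

\begin{lemma}\label{lem:classes}
In Case {\upshape(T)}, let $\alpha=\alpha_k$. If the vertices $k,k+1$ of $\gamma$ carry two signs or are joined by an arc, then $P_\alpha\cO_\gamma$ is described on these two vertices by one of the classes
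\[
\{{+}{+}\},\qquad\{{-}{-}\},\qquad\{{+}{-},\ {-}{+},\ 11\},
\]
and $11$ is the only non-open orbit. Otherwise $P_\alpha\cO_\gamma=\cO_\gamma\cup\cO_{s_k\gamma}$, where $s_k$ interchanges the vertices $k$ and $k+1$. These classes and their non-open members do not depend on $G$. If $\cO_\gamma$ is open in $P_\alpha\cO_\gamma$, then
\begin{equation}\label{eq:convex}
r_k(\gamma)-r_{k-1}(\gamma)\le r_{k+1}(\gamma)-r_k(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
The first situation is the $\alpha$-special one. For $0\ne T\in\g_\alpha$, the corresponding $\SL_2(\R)$ acts on the span of $E_{k+1}$, $[T,E_{k+1}]$, $E_k$ as on binary quadratic forms. By the choice of the $E_i$, we may take $E_k$ and $E_{k+1}$ to be positive semidefinite, and then $[T,E_{k+1}]$ is indefinite. By the Bruhat decomposition, every element of $P_\alpha$ lies in $B_H\SL_2(\R)$ for some $T$. So the classes are given by the signature of the form.

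In the other situation, apply Proposition \ref{prop:rankone}(1). If $s_k\gamma\ne\gamma$, the two boxes are different, and the open orbit is the one with the larger polyhedron $\Box+C$. This does not depend on $G$. Since $s_k$ interchanges the two increments in \eqref{eq:convex}, and the open orbit minimizes $r_k$, the inequality follows. For two signs, both sides are zero.
\end{proof}

By Lemma \ref{lem:classes}, $\sigma_i$ is $P_\Theta$-invariant for $i\notin\Theta$. Consequently, in all three cases, \emph{conditions {\upshape(a)} and {\upshape(b)} depend only on $P_\Theta\cO$ and $P_\Theta\cO'$}. We write $\cO'\preceq_\Theta\cO$ when they hold, and $\preceq$ for $\preceq_\emptyset$. Clearly $\cO'\preceq\cO$ implies $\cO'\preceq_\Theta\cO$.

\section{Closure relations}\label{sec:closure}

\subsection{Reduction to the minimal parabolic subgroup}

We call an orbit $\cO$ \emph{$\Theta$-maximal} if it is open in $P_\alpha\cO$ for every $\alpha\in\Theta$. An orbit of largest dimension in a $P_\Theta$-orbit is $\Theta$-maximal. The following integrality statement is the main step.

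\begin{lemma}\label{lem:key}
Let $\cO$ be $\Theta$-maximal, with box $\Box=(\nu,S)$. Then $W\lambda\cap(\Box+C_\Theta)\subset\Box+C$.
\end{lemma}

\begin{proof}
Put $\Pi=\Box+C$. It is defined by the inequalities $(\omega,\,\cdot\,)\ge m_\omega(\cO)$ for $\omega\in\Omega$. Let $v\in W\lambda\cap(\Box+C_\Theta)$. Then $w=v+t\in\Pi$ for some $t=\sum_{\alpha\in\Theta}t_\alpha\alpha$ with $t_\alpha\in\Z_{\ge0}$. Choose $t$ minimal, and suppose that $t\ne0$. Write $w=y+\zeta$ with $y\in\Box$ and $\zeta\in C$. Let $\Phi$ be the face of $\Box$ that contains $y$ in its relative interior.

Let $t_\alpha>0$. Then $w-\alpha\notin\Pi$, so $(\omega,w-\alpha)<m_\omega(\cO)\le(\omega,w)$ for some $\omega\in\Omega$. Differences of elements of $W\lambda$ lie in the root lattice, so $(\omega,w)-m_\omega(\cO)$ is an integer. By Lemma \ref{lem:thin}, it is zero, and $(\omega,\alpha)=1$. Hence $w-s\alpha\notin\Pi$ for every $s>0$.

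It follows that the coefficient of $\alpha$ in $\zeta$ is zero, so $(\alpha,\zeta)\le0$. It also follows that $(\alpha,u)\le0$ for each vertex $u$ of $\Phi$. Indeed, otherwise $u-\alpha^\vee=s_\alpha u\in\Pi$ by Lemma \ref{lem:stable}, and then $w-s\alpha\in\Pi$ for small $s>0$. Thus
\begin{equation}\label{eq:anti}
(\alpha,w)\le0\quad\text{whenever }t_\alpha>0.
\end{equation}
In particular $|v|^2=|w|^2-2(w,t)+|t|^2>|w|^2$.

\emph{Simply laced types.} Here $v$ is a minuscule weight, so it is a shortest vector in its coset modulo the root lattice. This is a contradiction.

\emph{Type $C_n$.} Let $\alpha_a,\dots,\alpha_{b-1}$ be a maximal run of simple roots with $t_\alpha>0$. By \eqref{eq:anti}, $w_a\le\dots\le w_b$. Also $w_a\ge v_a+1\ge0$ and $w_b\le v_b-1\le0$. So $w_a=\dots=w_b=0$.

For $\alpha=\alpha_a$ we have equality in \eqref{eq:anti}. Hence $(\alpha,\zeta)=0$, and $\alpha$ vanishes on $\Phi$. The coefficients of $\alpha_{a-1},\alpha_a,\alpha_{a+1}$ in $\zeta$ therefore vanish, and $y_a=w_a=0$. Since all vertices have coordinates $\pm1$, some edge of $\Phi$ changes the $a$-th coordinate. This edge is orthogonal to $\alpha$, so it is parallel to $\ee_a+\ee_{a+1}$. Thus $\ee_a+\ee_{a+1}\in S$. By Proposition \ref{prop:rankone}(2), $\cO$ is not open in $P_\alpha\cO$, a contradiction.

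\emph{Type $B_n$.} Here $w\in\Z^n$ and $|w|<1$, so $w=0$. Then $v=-t$ equals $-\ee_j$ for some $j\ge2$, and $t_\alpha>0$ for $\alpha=\ee_n$. By Proposition \ref{prop:rankone}(2), $\ee_1\notin S$. So the slice $\Box\cap\mu^\perp$ is either a vertex or a diagonal $[-\ee_i,\ee_i]$. It contains $y=-\zeta\in-C$, so $-\ee_i$ is a vertex of $\Box$ for some $i\ge2$. Then $w-\alpha=-\ee_n\in-\ee_i+C\subset\Pi$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lift}
If $\cO'\preceq_\Theta\cO$, then $\cO'\preceq\cO^*$ for some orbit $\cO^*\subset P_\Theta\cO$.
\end{proposition}

\begin{proof}
We may assume that $\cO$ is $\Theta$-maximal. Applying Lemma \ref{lem:key} to the vertices of $\Box'$ gives $\Box'\subset\Box+C$. This finishes Cases (N) and (D).

In Case (T), we now know that $g_i\ge0$ for all $i$. We will permute some signs of $\gamma$, which does not change $\Box$. The intervals $[e_i-g_i,e_i+g_i]$ with $i\notin\Theta$ meet pairwise. So the largest of their left ends, say $h$, lies in all of them. By \eqref{eq:steps}, $h\equiv e_i+g_i\pmod2$ for every $i$. Put
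\[
I_i=[\sigma_i(\gamma')+h-g_i,\ \sigma_i(\gamma')+h+g_i].
\]
Then $\sigma_i(\gamma)\in I_i$ for $i\notin\Theta$. It suffices to achieve this for all $i$.

Let $a<b$ be consecutive elements of $\{0,\dots,n\}\setminus\Theta$. By \eqref{eq:convex}, there are $a\le p\le q\le b$ such that $\gamma$ has closers on $(a,p]$, signs on $(p,q]$, and openers on $(q,b]$. By \eqref{eq:steps}, $\sigma_i(\gamma)$ is constant on $[a,p]$ and on $[q,b]$, and
\[
I_a\subset\dots\subset I_p,\qquad I_q\supset\dots\supset I_b.
\]
So $\sigma_i(\gamma)\in I_i$ on these two ranges.

On $[p,q]$, the two ends of $I_i$ and the number $\sigma_i(\gamma)$ are three walks with steps $\pm1$ and the same parity. Their median is again such a walk. It lies in $I_i$, and it agrees with $\sigma_i(\gamma)$ at $p$ and $q$. So it is obtained by permuting the signs of $\gamma$ on $(p,q]$. By Lemma \ref{lem:classes}, this permutation does not change $P_\Theta\cO$.
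\end{proof}

\subsection{Maximal orbits}

\begin{lemma}\label{lem:face}
If $\cO'$ is $\Delta_0$-maximal and $\Box'\subset\Box+C$, then $\Box'$ is a face of $\Box$.
\end{lemma}

\begin{proof}
Write $\Box=(\nu,S)$ and $\Box'=(\nu',S')$. By Lemma \ref{lem:stable}, $F(\cO')$ is stable under the Weyl group of $\Sigma_0$. Let $\xi\in D^\circ$, and let $u$ be a vertex of $\Box'$ at which $\xi$ is minimal. Then $u$ minimizes $\xi$ on $F(\cO')\subset\Box'+C$, so $(\alpha,u)\le0$ for all $\alpha\in\Delta_0$. Write $u=y+\zeta$ with $y\in\Box$ and $\zeta\in C$. Then $|u|^2\le(u,y)$. Since $y$ is a convex combination of vertices of length $|u|$, the point $u$ is a vertex of $\Box$.

Taking $\xi$ positive on $\Sigma_1$, we see that $\nu'$ is a vertex of $\Box$. Let $\beta\in S'$, and take $\xi$ orthogonal to $\beta$ and to no other root of $S'$. Then $\xi$ is minimal on an edge $[u,u+\beta^\vee]$ of $\Box'$, and both ends are vertices of $\Box$. So $\beta^\vee$ is a signed sum of coroots of distinct elements of $S$. Compare lengths and values on $\mu$. Either $\beta\in S$, or $\beta$ is short and $2\beta=\beta_1+\beta_2$ with long roots $\beta_1,\beta_2\in S$.

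In the second case, we may assume that $\alpha=\beta_1-\beta=\beta-\beta_2$ lies in $\Sigma_0^+$. We have $(\beta,u)=-1$ and $(\beta_i,u)\ge-1$, so $(\alpha,u)=0$. The closure of $\cO'$ contains $\exp(Y_\beta)p_u$. Applying $\exp\g_\alpha$, we see that it contains $\exp(Y_\beta+Y_1)p_u$ with $0\ne Y_1\in\g_{\beta_1}$. Taking limits under $A$, we find in it first $\exp(Y_1)p_u$ and then $p_{u+\beta_1}$. So $F(\cO')$ contains $s_\alpha(u+\beta_1)=u+\beta_2$. But $(\xi,\beta_2)=-(\xi,\alpha)<0$, which contradicts the minimality of $u$.

Hence $S'\subset S$. Since $\nu'$ is a vertex of $\Box$ with $(\beta,\nu')=-1$ for all $\beta\in S'$, the box $\Box'$ is a face of $\Box$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $\cO'$ be $\Delta_0$-maximal. If $\cO'\preceq\cO$, then $\cO'\subset\overline\cO$. In Case {\upshape(T)}, $\cO_{\gamma'}\subset\overline{\cO_\gamma}$ holds if and only if $\Box'$ is a face of $\Box$ and $\gamma(k)=\gamma'(k)$ at every sign $k$ of $\gamma'$.
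\end{lemma}

\begin{proof}
Assume $\cO'\preceq\cO$. By Lemma \ref{lem:face}, $\overline\cO$ contains an orbit with box $\Box'$ and with the signs inherited from $\cO$. Suppose that we are outside Case (T) and that this orbit is not $\cO'$. Then Lemma \ref{lem:signs} gives $\Box=\Box'$ and $\sgn(\cO)\sgn(\cO')=-1$, contrary to (b).

In Case (T), \eqref{eq:convex} shows that $\gamma'=c\cdots c\,\epsilon_1\cdots\epsilon_m\,d\cdots d$. If $\gamma'(k)$ is a sign, then $r_{k-1}(\gamma')=r_k(\gamma')=0$, so $g_{k-1}=g_k=0$. Condition (b) gives $e_{k-1}=e_k$, that is, $\gamma(k)=\gamma'(k)$. This proves the first assertion. The ``if'' part of the second follows from \eqref{eq:limit}.

Conversely, let $\cO_{\gamma'}\subset\overline{\cO_\gamma}$. Then $\Box'$ is a face of $\Box$ by Lemma \ref{lem:face}. Let $\gamma'(k)$ be a sign, and take $\xi\in D^\circ$ with $\xi_k=0$. On the convex hull of $W\lambda$, the function $\xi$ is minimal exactly on the edge $[u,u+2\ee_k]$, where $u=-\ee_1-\dots-\ee_k+\ee_{k+1}+\dots+\ee_n$. This edge lies in both boxes. So $m_\xi$ takes the same value on both orbits, and $\pi_\xi$ is continuous on their union. By \eqref{eq:limit}, $\pi_\xi$ maps them onto the half-lines $\exp(\R_{>0}\gamma(k)E_k)p_u$ and $\exp(\R_{>0}\gamma'(k)E_k)p_u$. The second lies in the closure of the first, so $\gamma(k)=\gamma'(k)$.
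\end{proof}

\subsection{Proof of the closure theorem}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
\emph{Sufficiency.} By Proposition \ref{prop:lift}, we may assume $\Theta=\emptyset$. Let $\cO'\preceq\cO$. We use descending induction on $\dim\cO'$. If $\cO'$ is $\Delta_0$-maximal, apply Lemma \ref{lem:base}.

Otherwise $\cO'$ is not open in some $P_\alpha\cO'$. Choose an open orbit $\cO''$ in $P_\alpha\cO'$. Then $\dim\cO''>\dim\cO'$ and $\cO''\preceq_{\{\alpha\}}\cO$. By Proposition \ref{prop:lift}, $\cO''\preceq\cO^*$ for some $\cO^*\subset P_\alpha\cO$. By induction, $\cO''\subset\overline{\cO^*}$. Corollary \ref{cor:recursion} now gives $\cO'\subset\overline\cO$.

\emph{Necessity.} It remains to prove (b) in Case (T). If $\cO'\subset\overline{P_\Theta\cO}$, then $\cO'\subset\overline{\cO^*}$ for some $\cO^*\subset P_\Theta\cO$. So again we may assume $\Theta=\emptyset$. Corollary \ref{cor:recursion} and Lemmas \ref{lem:classes} and \ref{lem:base} determine the closure order on $\Gamma(n)$ recursively, from data that do not depend on $G$. Hence we may take $G=\Sp_{2n}(\R)$.

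Now $X$ consists of the Lagrangian subspaces $\Lambda\subset V\oplus V^*$, where $V$ has a basis $v_1,\dots,v_n$. The representative of $\cO_\gamma$ is spanned by the following vectors:
\begin{itemize}
\item $v_k$ for each $d$, and $v_k^*$ for each $c$;
\item $\pm v_k+v_k^*$ for each sign $\pm$;
\item $v_k+v_l^*$ and $v_l+v_k^*$ for each arc $(k,l)$.
\end{itemize}
For $i\le j$, put
\[
\Lambda_{ij}=\Lambda\cap\langle v_1,\dots,v_j,v_{i+1}^*,\dots,v_n^*\rangle,
\]
and equip it with the $H$-invariant quadratic form $q(v,\phi)=\phi(v)$. Let $f^\pm_{ij}(\Lambda)$ be the largest dimension of a subspace of $\Lambda_{ij}$ on which $\pm q\ge0$. This function is $B_H$-invariant. It is upper semicontinuous, because Grassmannians are compact.

For the representative, $\Lambda_{ij}$ is spanned by those of the above vectors that it contains. Each sign in $(i,j]$ contributes a definite line. Each arc inside $(i,j]$ contributes a hyperbolic plane. The other vectors span the radical. Counting each letter and each arc separately, we get
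\[
2f_{ij}^\pm=(j-i)+r_i(\gamma)+r_j(\gamma)\pm\bigl(\sigma_j(\gamma)-\sigma_i(\gamma)\bigr).
\]
The inequalities $f^\pm_{ij}(\cO_{\gamma'})\ge f^\pm_{ij}(\cO_\gamma)$ are exactly $|e_i-e_j|\le g_i+g_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schubert}]
The groups $B$ are the $Q_\xi$ with $\xi\in D^\circ$ regular. If $x'$ lies in every $\overline{Q_\xi\cO}$, then $m_\xi(x')\ge m_\xi(\cO)$ for these $\xi$, hence for all $\xi\in D$. So $x'\in\overline\cO$ by \eqref{eq:poly} and Theorem \ref{thm:closure}. The reverse inclusion is clear.
\end{proof}

\section{Generators of the closure relation}\label{sec:moves}

We use the following combinatorial result. Wyser states it with the numbers $\gamma(i;\pm)=\frac12(i-r_i\pm\sigma_i)$ and $\gamma(i;j)=r_{ij}$.

\begin{theorem}[{\cite[\S2.2]{Wy}}]\label{thm:wyser}
Consider clans of a fixed length, without the letters $c,d$, and with a fixed total sum of signs. Write $\tau\trianglelefteq\tau'$ if $r_{ij}(\tau)\le r_{ij}(\tau')$ and $|\sigma_i(\tau)-\sigma_i(\tau')|\le r_i(\tau')-r_i(\tau)$ for all $i\le j$. If $\tau\trianglelefteq\tau'$, there is a $\trianglelefteq$-increasing chain from $\tau$ to $\tau'$ whose steps are moves {\upshape(iii), (vi), (vii), (viii)}.
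\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:moves}]
Moves (i)--(vii) give closure relations for $\Sp_{2n}(\R)$ by \cite[\S1.5]{NT}, hence for every $G$ in Case (T). Move (viii) decreases no $r_{ij}$. For this move, $|e_i|=g_i=1$ between the two new signs and $e_i=g_i=0$ elsewhere. So it gives a closure relation by Theorem \ref{thm:closure}.

Conversely, let $\cO_{\gamma'}\subset\overline{\cO_\gamma}$. As in Proposition \ref{prop:lift}, choose an integer $h$ with $|e_i-h|\le g_i$ and $h\equiv e_i+g_i\pmod2$ for all $i$. Let $a,a'$ be the numbers of $c$'s in $\gamma,\gamma'$, and let $b,b'$ be the numbers of $d$'s. Then $g_0=a'-a$ and $g_n=b'-b$.

We extend both clans to the vertices $1-a',\dots,n+b'$. In each clan, join the $c$'s, taken from left to right, to $0,-1,-2,\dots$. Join the $d$'s, taken from right to left, to $n+1,n+2,\dots$. This turns $\gamma'$ into a clan $\hat\gamma'$ without $c,d$. For $\gamma$, there remain $g_0$ vertices on the left and $g_n$ on the right. Fill them with signs whose sums are $-h$ and $h-e_n$, respectively. This is possible by the choice of $h$. The resulting clan $\hat\gamma$ has the same total sum of signs as $\hat\gamma'$.

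We claim that $\hat\gamma\trianglelefteq\hat\gamma'$. For $0\le i\le j\le n$, the numbers $r_{ij}$ are unchanged, and $\sigma_i(\hat\gamma)-\sigma_i(\hat\gamma')=e_i-h$. For $i<0$ we have
\[
r_{ij}(\hat\gamma)=\min\bigl\{\max(i+a,0),\ \#\{k>j\mid\gamma(k)=c\}\bigr\},
\]
and similarly for $\hat\gamma'$. The count of $c$'s is $r_{00}(\gamma)$, $r_{0j}(\gamma)$ or $0$, according to the position of $j$. Hence $r_{ij}(\hat\gamma)\le r_{ij}(\hat\gamma')$. Moreover, $r_i(\hat\gamma')-r_i(\hat\gamma)$ is the number of signs of $\hat\gamma$ at vertices $\le i$, and $\hat\gamma'$ has no signs there. This gives the inequality for $\sigma_i$. The right end is symmetric, and the claim follows.

Take a chain from $\hat\gamma$ to $\hat\gamma'$ as in Theorem \ref{thm:wyser}. Since $r_{0n}(\hat\gamma')=0$, no clan in the chain has an arc that passes over all of $\{1,\dots,n\}$. Restrict each clan to $\{1,\dots,n\}$, writing $c$ or $d$ for the end of an arc that leaves to the left or to the right. It remains to see what a move does to the restriction.

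If the vertices of the move lie all inside or all outside, there is nothing to check. Suppose that some lie on each side. As no arc may pass over $\{1,\dots,n\}$, the move is $1122\to1212$ with one vertex on each side. It restricts to $cd\to dc$, which is (ii). If vertices are cut off only on the left, the nontrivial restrictions are as follows.
\[
\begin{array}{c|cl|cl}
\text{move}&\multicolumn{2}{c|}{\text{one vertex cut off}}&\multicolumn{2}{c}{\text{two vertices cut off}}\\ \hline
{\pm}{\mp}\to11&{\mp}\to c&\text{(i)}&&\\
\epsilon11\to1\epsilon1&11\to\epsilon c&\text{(iv)}&&\\
11\epsilon\to1\epsilon1&c\epsilon\to\epsilon c&\text{(ii)}&\epsilon\to c&\text{(i)}\\
1122\to1212&c11\to1c1&\text{(ii)}&11\to cc&\text{(iv), (i)}\\
1212\to1221&1c1\to11c&\text{(ii)}&&\\
1122\to1{\pm}{\mp}1&c11\to{\pm}{\mp}c&\text{(v)}&11\to{\mp}c&\text{(iv)}
\end{array}
\]
Cutting on the right is symmetric, with $d$ in place of $c$. Thus (i)--(viii) generate the order.

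For $n\le3$, move (viii) cannot occur. For $n\ge4$, consider the relation between $1122{+}\cdots{+}$ and $1{+}{-}1{+}\cdots{+}$. No move decreases the number of letters $c,d$. So a chain between these two clans that avoids (viii) could use only (iii), (vi) and (vii). None of these decreases the number of arcs, so there is no such chain.
\end{proof}

\begin{example}
The missing relation can be seen directly for $\Sp_8(\R)$. Regard symmetric matrices as quadratic polynomials in $v_1,\dots,v_4$, so that $1122$ is the orbit of $v_1v_2+v_3v_4$. The triangular substitution
\begin{align*}
v_1&\mapsto v_1,& v_2&\mapsto-t^{-2}(v_1+2tv_2),\\
v_3&\mapsto v_1+t(v_2+v_3),& v_4&\mapsto v_4+t^{-2}\bigl(v_1+t(v_2-v_3)\bigr)
\end{align*}
sends it to $v_1v_4+v_2^2-v_3^2+t(v_2+v_3)v_4$. As $t\to0$, this tends to a point of the orbit $1{+}{-}1$.
\end{example}

\end{document}
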